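\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,array}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title[Asymptotic proportions of $r$-regular elements]{Asymptotic proportions of $r$-regular elements in finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
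Let $r$ be a prime. We give an asymptotic formula, uniform in $r$ and in the field, for the proportion of $r$-regular elements in a finite classical group of large dimension and characteristic other than $r$. It yields optimal upper bounds and the exact values of the exponents introduced by Babai, P\'alfy and Saxl. We also prove that the lower bounds of Babai, Guest, Praeger and Wilson for symplectic and orthogonal groups remain valid in characteristic $r$, except for $\Sp_4(3)$ and its simple quotient.
\end{abstract}

\maketitle

\section{Introduction}

For a prime $r$ and a finite group $G$, let $p_r(G)$ be the proportion of elements of $G$ that are $r$-regular, that is, of order prime to $r$. Babai, P\'alfy and Saxl \cite{BPS} proved that $p_r(G)>1/2d$ for a simple classical group of dimension $d$. Guest and Praeger \cite{GP} obtained a bound of order $d^{-3/4}$ for $r=2$ in symplectic and orthogonal groups of odd characteristic. Babai, Guest, Praeger and Wilson \cite[Theorem 1.4]{BGPW} then found, for each family and each dimension, the infimum of $p_r(G)$ over all field orders $q$ prime to $r$. It is $1/d$ for $\PSL_d(q)$ and $\PSU_d(q)$. For the other families it has order $d^{-1/2}$ if $r$ is odd and $d^{-3/4}$ if $r=2$. Guest \cite{Gu} computed the proportions in the exceptional groups.

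These results do not give the rate of decay of $p_r(G)$ for a given $q$. For example, the bounds of \cite{BGPW} for $p_2(\Sp_d(3))$ have orders $d^{-3/4}$ and $d^{-1/2}$. Here we determine $p_r(G)$ asymptotically for all $q$ and all $r\nmid q$, both of which may vary with the dimension. We also deal with the case $r\mid q$, which is excluded from \cite[Theorem 1.4]{BGPW}.

We write $\GL^+=\GL$ and $\GL^-=\GU$, and similarly for $\SL^\eps$ and $\PSL^\eps$, where $\eps=\pm1$. We assume that $n\ge2$ for $\GL_n^\eps(q)$ and $\Sp_{2n}(q)$, that $n\ge3$ and $q$ is odd for $\SO_{2n+1}(q)$, and that $n\ge4$ for $\SO^\eps_{2n}(q)$. For even $q$ we take $\SO_{2n}^\eps(q)$ to mean $\Omega_{2n}^\eps(q)$. A \emph{symplectic or orthogonal group} is one of the groups $\Sp$, $\SO$, $\Omega$ in these ranges, or its quotient by its centre. The largest power of $r$ dividing an integer $k\neq0$ is $k_r$. \emph{All constants implied by $O$, $\ll$ and $\asymp$ are absolute.}

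\begin{thm}\label{t:order}
Let $r$ be a prime not dividing $q$, and let $G$ be $\PSL_n^\eps(q)$ or a symplectic or orthogonal group of rank $n$ over $\F_q$. Let $\alpha$ be the rational number given for the family of $G$ in Table \ref{tab:main}. Then
\[p_r(G)\asymp n^{-\alpha},\]
unless $G=\PSL_n^\eps(q)$ and $q-\eps$ is divisible by $r$ (by $4$ if $r=2$). In that case
\[p_r(G)\asymp\frac{(n,q-\eps)_r}{n}\left(\frac1{n_r}+n^{1-\alpha}-1\right).\]
\end{thm}

We call the second case \emph{critical}. The upper bounds for $r=2$ in \cite[Theorem 1.3]{BGPW} are $C_qd^{-1/2}$ for linear and unitary groups, and $O(d^{-5/8})$ or $O(d^{-1/2})$ for the others. Whether they are essentially optimal was left open there. They are not, and we find the optimal bounds for every $r$.

\begin{thm}\label{t:upper}
Let $G$ and $r$ be as in Theorem \ref{t:order}. Then
\[p_r(G)\ll\begin{cases}
n^{-17/24}&\text{if $r=2$ and $G=\PSL_n^\eps(q)$;}\\
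n^{-r/(r^2-1)}&\text{otherwise.}
\end{cases}\]
For each family and each $r$ there are infinitely many primes $q$ for which the reverse inequality $\gg$ holds for all $n$.
\end{thm}

Both theorems follow from our main result. In its statement $c_j(n)$ is the Ramanujan sum, the sum of the $n$th powers of the primitive $j$th roots of unity.

\begin{thm}\label{t:main}
Let $r$ be a prime not dividing $q$, and let $G$ be $\GL_n^\eps(q)$, $\Sp_{2n}(q)$, $\SO_{2n+1}(q)$ or $\SO_{2n}^\eps(q)$. Define $\lambda$, $\alpha$ and $\kappa$ by Table \ref{tab:main}.

\emph{(i)} We have
\[p_r(G)=\frac{\kappa\,n^{-\alpha}}{\Gamma(1-\alpha)}+O\left(\frac1n\right).\]
Outside the critical case $\alpha\le3/4$, so the relative error is $O(n^{-1/4})$.

\emph{(ii)} In the critical case, that is, in line $1$ with $m=1$, put $\lambda_i=\lambda r^{2-2i}/(r+1)$. If $n$ exceeds an absolute constant, then
\[p_r(G)=\left(1+O\Big(\frac{\log\log n}{\log n}\Big)\right)
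\bigg(\frac{\kappa\,n^{-\alpha}}{\Gamma(1-\alpha)}-\sum_{i\ge1}\frac{\lambda_i\,c_{r^i}(n)}{n^{1+\lambda_i}}\bigg).\]
\end{thm}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{cccccc}\hline
&Family&Conditions&$1/\lambda$&$\alpha$&$\kappa$\\ \hline
1&$\GL^\eps$&$r$ odd, or $\eps q\equiv1\ (4)$&$((\eps q)^m-1)_r$&$\frac1m\big(1-\frac{r\lambda}{r+1}\big)$&$m^\alpha r^{\tau\lambda/m}$\\
2&$\GL^\eps$&$r=2$, $\eps q\equiv3\ (4)$&$(q^2-1)_2$&$\frac34-\frac\lambda3$&$2^{1/4-\lambda/9}$\\
3&$\Sp$, $\SO$&$r$ odd&$(q^{2m}-1)_r$&$\frac1{2m}\big(1-\frac{r\lambda}{r+1}\big)$&$m^\alpha r^{\tau\lambda/(2m)}$\\
4&$\Sp$, $\SO$&$r=2$&$(q^2-1)_2$&$\frac34-\frac{2\lambda}3$&$2^{4\lambda/9}$\\ \hline
\end{tabular}
\medskip
\caption{The integer $m$ is the multiplicative order modulo $r$ of $\eps q$ in line 1 and of $q^2$ in line 3, and $\tau=r^2/((r-1)(r+1)^2)$.}
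\label{tab:main}
\end{table}

\begin{remark}
(a) The corresponding formulae for $\SL^\eps$, $\Omega$ and the projective groups follow from the identities \eqref{e:related} below. The sum in (ii) is finite, since $c_{r^i}(n)=0$ unless $r^{i-1}\mid n$.

(b) For example, if $q\equiv\pm3\pmod 8$ then
\[p_2(\Sp_{2n}(q))=\frac{2^{1/18}}{\Gamma(1/3)}\,n^{-2/3}+O(1/n).\]

(c) The uniform error term in (i) cannot be improved. In line 1 with $m\ge3$, the proportions for $n=m-1$ and $n=m$ are $1$ and $1-(1-\lambda)/m$, while the main terms differ by $O(m^{-2})$.
\end{remark}

To state our result for $r\mid q$, we recall the bounds $h_{X,r}(n)$ of \cite[Table 1]{BGPW}. Let $\vartheta=1/2$ if $r$ is odd and $\vartheta=1/4$ if $r=2$, and put
\[f_r(n)=[x^n](1-x)^{-\vartheta},\qquad g_r(n)=-[x^n](1-x)^{\vartheta}.\]
Both are positive and decreasing for $n\ge1$. The bound is $f_r(n)$ for $\Sp_{2n}$ and $\SO_{2n+1}$. It is $f_r(n)+g_r(n)$ for $\SO^-_{2n}$ with $n$ even, and $f_r(n)-g_r(n)$ for the other groups $\SO^\eps_{2n}$. It is multiplied by $(2,r)$ on passing from $\SO$ to $\Omega$, and by $|Z(G)|_r$ on passing to $G/Z(G)$.

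\begin{thm}\label{t:defining}
Let $G$ be a symplectic or orthogonal group of type $X$ and rank $n$ over $\F_q$, and let $r$ be any prime. Then $p_r(G)\ge h_{X,r}(n)$, unless $r=3$ and $G$ is $\Sp_4(3)$ or $\PSp_4(3)$. For these two groups $p_3(G)=29/81$, whereas $h_{X,3}(2)=3/8$.
\end{thm}

For $r\nmid q$ this is \cite[Theorem 1.4]{BGPW}. For $r\mid q$, it is noted in \cite[Remark 1.5(d)]{BGPW} that the linear and unitary analogue follows from \cite{BPS}, and that a bound of Guralnick and L\"ubeck \cite{GL} handles all but small $q$. Fulman, Neumann and Praeger \cite{FNP} studied the limiting proportion of semisimple elements as $n\to\infty$. Our argument covers every field and rank, and does not use these results.

Section \ref{s:prelim} contains the main analytic estimate. Theorem \ref{t:main} is proved family by family in Sections \ref{s:A}, \ref{s:C} and \ref{s:D}, and Theorem \ref{t:defining} in Section \ref{s:p}. In Section \ref{s:open} we deduce Theorems \ref{t:order} and \ref{t:upper}, evaluate the exponents of \cite[Section 8]{BPS}, and decide when the bounds of \cite{BGPW} have the right order.

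\section{Preliminaries}\label{s:prelim}

Let $G=\Gbar^F$, where $\Gbar$ is a connected reductive group and $F$ is the Frobenius map of an $\F_q$-structure. Let $W$ be the Weyl group of an $F$-stable maximal torus $\Tbar$, and let $T_w\le G$ be a maximal torus of type $w\in W$. We use the following result of Niemeyer and Praeger \cite[Theorem 1.3]{NP}. The method goes back to Lehrer \cite{Le} and to Isaacs, Kantor and Spaltenstein \cite{IKS}.

\begin{lemma}\label{l:tori}
Let $Q$ be a union of conjugacy classes of $G$ that contains an element if and only if it contains its semisimple part. Then
\[\frac{|Q|}{|G|}=\frac1{|W|}\sum_{w\in W}\frac{|T_w\cap Q|}{|T_w|}.\]
\end{lemma}

If $r\nmid q$ then, as in \cite{BGPW}, we may take $Q$ to be the set of $r$-regular elements. Since tori are abelian, this gives
\begin{equation}\label{e:tori}
p_r(G)=\frac1{|W|}\sum_{w\in W}\frac1{|T_w|_r}.
\end{equation}
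We also have, for $r\nmid q$ and a central subgroup $Z$ of $G$,
\begin{equation}\label{e:related}
\begin{gathered}
p_r(G/Z)=|Z|_r\,p_r(G),\qquad p_r(\SL^\eps_n(q))=(q-\eps)_r\,p_r(\GL^\eps_n(q)),\\
p_r(\Omega)=(2,r)\,p_r(\SO).
\end{gathered}
\end{equation}
The first identity holds for all finite groups and all primes, because an $r$-regular element of $G/Z$ has $|Z|/|Z|_r$ preimages that are $r$-regular. The second follows from \eqref{e:tori}, as the tori of $\SL_n^\eps(q)$ have index $q-\eps$ in those of $\GL_n^\eps(q)$. The third is trivial for even $q$. For odd $q$ it holds because $\Spin$ and $\SO$ have tori of the same orders and $\Omega=\Spin/\{\pm1\}$.

We use the standard fact that, for an integer $b\neq1$,
\begin{equation}\label{e:lte}
(b^k-1)_r=k_r(b-1)_r\quad\text{if $r\mid b-1$, and $4\mid b-1$ when $r=2$,}
\end{equation}
together with the identity
\begin{equation}\label{e:kr}
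\frac1{k_r}=1-\sum_{i\ge1,\ r^i\mid k}(r-1)r^{-i}.
\end{equation}

For a bounded real sequence $u=(u(k))_{k\ge1}$, give each permutation the weight $\prod u(k)$, the product being over its cycle lengths $k$. Let $A_n=A_n(u)$ be the average weight on $S_n$, with $A_0=1$. The cycle index formula and its logarithmic derivative give
\begin{equation}\label{e:rec}
A(x):=\sum_{n\ge0}A_nx^n=\exp\sum_{k\ge1}\frac{u(k)x^k}k,\qquad nA_n=\sum_{j=0}^{n-1}u(n-j)A_j.
\end{equation}

\begin{dfn}
The sequence $u$ is \emph{admissible} if $u(k)=1-\sum_{j\mid k}\gamma_j$, where $\gamma_j\ge0$, $\gamma_1<1$, $\sum_j\gamma_j\le1$ and $L:=\sum_j\gamma_j\log j<\infty$. We then put
\[\alpha=\sum_j\frac{\gamma_j}j,\qquad\theta=1-\alpha,\qquad\kappa=\prod_jj^{\gamma_j/j}.\]
\end{dfn}

For admissible $u$ we have $0\le A_n\le1$, $0<\theta\le1$ and $1\le\kappa\le e^{1/e}$. Moreover
\begin{equation}\label{e:H}
H(x)=\sum_{n\ge0}H_nx^n:=(1-x)A(x)=\prod_j(1-x^j)^{\gamma_j/j},
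\end{equation}
and so, as $x$ increases from $0$ to $1$,
\begin{equation}\label{e:abel}
(1-x)^\theta A(x)=\prod_j(1+x+\dots+x^{j-1})^{\gamma_j/j}\quad\text{increases to }\kappa.
\end{equation}

If $\gamma_m=1$, then $A_n$ is the proportion of permutations with no cycle length divisible by $m$, studied by Erd\H os and Tur\'an \cite{ET}. In our applications the product \eqref{e:H} is infinite, with singularities dense in the unit circle. Individual products with this feature are analysed in \cite{FFGPP}. We need estimates that are uniform in the parameters, and obtain them from the comparison used in the classical theorems of Tauber and Fej\'er.

\begin{lemma}\label{l:tauber}
Let $0\le\sigma\le1$, and let $d_0,d_1,\dots$ be complex numbers with $\sum_{j\le J}j|d_j|\le KJ^{1+\sigma}$ for all integers $J\ge1$. Then for $n\ge1$,
\[\sum_{j<n}d_j=\sum_{j\ge0}d_je^{-j/n}+O(Kn^\sigma).\]
\end{lemma}
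\begin{proof}
The terms with $j<n$ contribute at most $\sum_{j<n}j|d_j|/n\le Kn^\sigma$ to the difference. For $i\ge1$, those with $in\le j<(i+1)n$ contribute at most $Kn^\sigma e^{-i}(i+1)^2/i$. Now sum over $i$.
\end{proof}

\begin{lemma}\label{l:key}
If $u$ is admissible and $n\ge1$, then
\[A_n=\kappa\binom{n-\alpha}n+O\left(\frac Ln\right).\]
\end{lemma}
\begin{proof}
We first bound the partial sums of $H$ on the unit circle. For $|x|<1$ we have $|H(x)|\le2$ by \eqref{e:H}, and
\[xH'(x)=-H(x)\sum_{k\ge1}(1-u(k))x^k.\]
Parseval's identity on the circle $|x|=e^{-1/J}$ therefore gives
\[\sum_jj^2H_j^2e^{-2j/J}\le4\sum_{k\ge1}e^{-2k/J}\le2J.\]
By the Cauchy--Schwarz inequality, $\sum_{j\le J}j|H_j|\ll J$. Lemma \ref{l:tauber} with $\sigma=0$ now shows that
\[\sum_{j<n}H_jz^j=H(ze^{-1/n})+O(1)=O(1)\qquad(|z|=1).\]
Since $(1-z)\sum_{j<n}A_jz^j=\sum_{j<n}H_jz^j-A_{n-1}z^n$, it follows that
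\begin{equation}\label{e:twist}
\sum_{j<n}A_jz^j\ll\frac1{|1-z|}\qquad(|z|=1,\ z\ne1).
\end{equation}

Next write
\[u(k)=\theta-\sum_{j\ge2}\frac{\gamma_j}j\sum_{z^j=1,\ z\ne1}z^k.\]
The sum of $1/|1-z|$ over the nontrivial $j$th roots of unity is $O(j\log j)$. Putting $\Sigma_n=A_0+\dots+A_n$, we obtain from \eqref{e:rec} and \eqref{e:twist} that
\begin{equation}\label{e:ode}
nA_n=\theta\Sigma_{n-1}+O(L).
\end{equation}
Thus $\Sigma_n=(1+\theta/n)\Sigma_{n-1}+O(L/n)$. Let $b_n=\prod_{k=1}^n(1+\theta/k)$, so that $b_n\asymp(n+1)^\theta$. Then
\[\frac{\Sigma_n}{b_n}-\frac{\Sigma_{n-1}}{b_{n-1}}\ll Ln^{-1-\theta}.\]
Hence $\Sigma_n/b_n$ has a limit $\kappa_0$, and $\Sigma_{n-1}/b_{n-1}=\kappa_0+O(Ln^{-\theta}/\theta)$. Substitution in \eqref{e:ode} cancels the factor $1/\theta$ and gives
\[nA_n=\kappa_0\theta b_{n-1}+O(L).\]
The generating functions of $\Sigma_n$ and $b_n$ are $A(x)/(1-x)$ and $(1-x)^{-1-\theta}$. Their ratio must tend to $\kappa_0$ as $x\to1^-$, so $\kappa_0=\kappa$ by \eqref{e:abel}. Finally, $\theta b_{n-1}/n=\binom{n-\alpha}n$.
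\end{proof}

By the log-convexity of $\Gamma$ (Gautschi's inequality), for $N\ge1$ and $0\le\alpha<1$ we have
\begin{equation}\label{e:gautschi}
(N+1)^{-\alpha}\le\frac{\Gamma(N+1-\alpha)}{\Gamma(N+1)}=\Gamma(1-\alpha)\binom{N-\alpha}N\le N^{-\alpha}.
\end{equation}

\begin{lemma}\label{l:uniform}
Let $u$ be admissible and let $m\ge1$. Suppose that $\gamma_j=0$ unless $m\mid j$, and that $\sum_i\gamma_{mi}\log i\le1$. Then for $n\ge1$,
\[A_n=\frac{\kappa\,n^{-\alpha}}{\Gamma(1-\alpha)}+O\left(\frac1n\right)\qquad\text{and}\qquad H_n=O\left(\frac1n\right).\]
\end{lemma}
\begin{proof}
The numbers $\tilde\gamma_i=\gamma_{mi}/m$ define an admissible sequence $\tilde u$ with $\tilde\alpha=\alpha\le1/m$, $\tilde\kappa=\kappa m^{-\alpha}$ and $\tilde L\le1/m$. By \eqref{e:H} we have $H(x)=\tilde H(x^m)$, so $A_n=A_N(\tilde u)$ with $N=\lfloor n/m\rfloor$.

Suppose that $n\ge m$. Lemma \ref{l:key}, \eqref{e:gautschi} and $\Gamma(1-\alpha)\ge1$ give
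\[A_n=\frac{\tilde\kappa\,(n/m)^{-\alpha}}{\Gamma(1-\alpha)}+O\bigg(\frac{\alpha+\tilde L}N\bigg).\]
This is the required estimate, since $mN\ge n/2$. If $n<m$, then $A_n=1$ and $\alpha\le1/2$. The logarithm of the main term is then
\[\log\tilde\kappa+\alpha\log(m/n)-\log\Gamma(1-\alpha)\ll\frac{1+\log(m/n)}m\le\frac1n,\]
so the estimate holds again. The bound for $H_n=A_n-A_{n-1}$ follows by subtraction.
\end{proof}

\section{Linear and unitary cases}\label{s:A}

Let $G=\GL_n^\eps(q)$ and $r\nmid q$. The Weyl group is $S_n$, and a permutation with cycle lengths $k_1,k_2,\dots$ labels a torus of order $\prod_i|(\eps q)^{k_i}-1|$. By \eqref{e:tori},
\[p_r(G)=A_n(u),\qquad u(k)=\frac1{((\eps q)^k-1)_r}.\]

\begin{lemma}\label{l:GL}
Part \emph{(i)} of Theorem \ref{t:main} holds for $\GL_n^\eps(q)$.
\end{lemma}
\begin{proof}
In line 1 of Table \ref{tab:main} we have $u(k)=1$ if $m\nmid k$, and $u(mk)=\lambda/k_r$ by \eqref{e:lte}. By \eqref{e:kr}, $u$ is admissible, and its nonzero parameters are
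\begin{equation}\label{e:gamma}
\gamma_m=1-\lambda,\qquad\gamma_{mr^i}=\lambda(r-1)r^{-i}\quad(i\ge1).
\end{equation}
Since $(r-1)\sum_{i\ge1}r^{-2i}=1/(r+1)$ and $(r-1)\sum_{i\ge1}ir^{-2i}=\tau$, the values of $\alpha$ and $\kappa$ are those in the table. As $\lambda\le1/r$, we also have
\begin{equation}\label{e:L}
\sum_i\gamma_{mi}\log i=\frac{\lambda r\log r}{r-1}\le1.
\end{equation}
So Lemma \ref{l:uniform} applies.

In line 2 we have $u(k)=1/2$ for odd $k$, and $u(2k)=\lambda/k_2$, where $\lambda\le1/8$. The nonzero parameters are $\gamma_1=1/2$, $\gamma_2=1/2-\lambda$ and $\gamma_{2^{i+1}}=\lambda2^{-i}$ for $i\ge1$. They give $\alpha=3/4-\lambda/3$, $\kappa=2^{1/4-\lambda/9}$ and $L=(1/2+2\lambda)\log2<1$. So Lemma \ref{l:uniform} applies with $m=1$.
\end{proof}

For the rest of this section we are in the critical case. Thus $u(k)=\lambda/k_r$, where $\lambda=1/(q-\eps)_r$, and $\theta=r\lambda/(r+1)\le1/4$. Since $\theta$ may be arbitrarily small, the error in Lemma \ref{l:GL} may exceed the main term, and the singularities of $A(x)$ other than $x=1$ must be taken into account.

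Let $\nu(k)=1/k_r$ for integers $k\ne0$, and let $\nu(0)=0$. In what follows $y$ and $z$ range over the roots of unity of $r$-power order. Expanding the divisibility conditions in \eqref{e:kr} gives
\[\nu(k)=\sum_za(z)z^k,\qquad a(z)=\begin{cases}r/(r+1)&\text{if $z=1$;}\\ -r^{2-2i}/(r+1)&\text{if $z$ has order $r^i>1$.}\end{cases}\]
Note that $\sum_{z\ne1}|a(z)|=a(1)$, and that $|a(z)|\le a(1)/r$ for $z\neq1$. By \eqref{e:related} and \eqref{e:rec},
\[R:=n\,p_r(\SL_n^\eps(q))=\frac{nA_n}\lambda=\sum_{j<n}\nu(n-j)A_j.\]
We compare $R$ with
\[\Phi_0=\sum_za(z)z^nn^{\lambda a(z)}\qquad\text{and}\qquad\Psi=\frac1{n_r}+n^\theta-1.\]

\begin{lemma}\label{l:fourier}
We have $\Psi/3\le\Phi_0\le\Psi$ and $R=\Phi_0+O(\lambda n^\theta)$.
\end{lemma}
\begin{proof}
In the sum $\Phi_0-\nu(n)=\sum_za(z)z^n(n^{\lambda a(z)}-1)$, the term $z=1$ is $a(1)(n^\theta-1)$. For $z\ne1$ we have $-\theta/r\le\lambda a(z)<0$, so
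\[|n^{\lambda a(z)}-1|\le\frac{\theta\log n}r\le\frac{n^\theta-1}r.\]
Hence $(\Phi_0-\nu(n))/(n^\theta-1)$ lies between $(r-1)/(r+1)$ and $1$. This proves the first assertion.

By \eqref{e:rec} and \eqref{e:abel}, for $j\geq1$ we have
\[jA_j\le\lambda\Sigma_{j-1}\le e\lambda A(e^{-1/j})\ll\lambda j^\theta.\]
Put $\rho=e^{-1/n}$. Lemma \ref{l:tauber}, with $d_j=\nu(n-j)A_j$ and $\sigma=\theta$, gives
\begin{equation}\label{e:R}
R=\sum_za(z)z^nA(\rho/z)+O(\lambda n^\theta).
\end{equation}
Now $\log A(x)=-\lambda\sum_ya(y)\log(1-yx)$ and $-\log(1-\rho)=\log n+O(1)$. Therefore
\[\log A(\rho/z)=\lambda a(z)\log n+O(\lambda(1+E_z)),\quad E_z=\sum_{y\ne z}|a(y)\log(1-\rho y/z)|.\]
Both $|A(\rho/z)|\le A(\rho)$ and $n^{\lambda a(z)}$ are $O(n^\theta)$. The inequality $|e^s-e^t|\le|s-t|\max(|e^s|,|e^t|)$ thus yields
\[A(\rho/z)=n^{\lambda a(z)}+O(\lambda n^\theta(1+E_z)).\]

By \eqref{e:R}, it remains to show that $\sum_z|a(z)|E_z\ll1$. If $|\zeta|=1$ and $\zeta\neq1$, then $|1-\rho\zeta|\ge\sqrt\rho\,|1-\zeta|$, so $|\log(1-\rho\zeta)|\ll1+\log(2/|1-\zeta|)$. The product of $|1-\zeta|$ over the nontrivial $N$th roots of unity is $N$, and hence
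\begin{equation}\label{e:logs}
\sum_{\zeta^N=1,\ \zeta\ne1}|\log(1-\rho\zeta)|\ll N.
\end{equation}
The double sum $\sum_z|a(z)|E_z$ is symmetric in $y$ and $z$, so we may restrict it to pairs in which the order $r^i$ of $y$ is at least that of $z$. For fixed $z$ and $i$, the quotients $y/z$ are distinct nontrivial $r^i$th roots of unity. By \eqref{e:logs} the double sum is
\[\ll\sum_z|a(z)|\sum_{i\ge1}\frac{r^{2-2i}}{r+1}\,r^i\ll1.\qedhere\]
\end{proof}

\begin{lemma}\label{l:critical}
Part \emph{(ii)} of Theorem \ref{t:main} holds, and $R\asymp\Psi$ for all $n\ge2$.
\end{lemma}
\begin{proof}
Multiplying the main term in (ii) by $n/\lambda$ gives
\[\Phi=\frac{a(1)\kappa\,n^\theta}{\Gamma(1+\theta)}+\sum_{z\ne1}a(z)z^nn^{\lambda a(z)}.\]
Let $n$ be large and put $\eta=\log\log n/\log n$. We show that
\begin{equation}\label{e:goal}
R=\Phi+O(\eta\Psi)\qquad\text{and}\qquad\Phi\asymp\Psi.
\end{equation}

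Suppose that $\lambda\le3\eta$. We have $\kappa/\Gamma(1+\theta)=1+O(\lambda)$, because $\tau\log r\ll1$. Hence $\Phi=\Phi_0+O(\lambda n^\theta)$. Also $\Psi\ge n^\theta-1\gg n^\theta\min(1,\lambda\log n)$, so
\[\lambda n^\theta\ll\max(\lambda,1/\log n)\,\Psi\ll\eta\Psi.\]
Now \eqref{e:goal} follows from Lemma \ref{l:fourier}.

Suppose that $\lambda>3\eta$. Then $n^\theta\ge n^{2\eta}=(\log n)^2$ and $r\le1/\lambda\le\log n$. The sum over $z\ne1$ in $\Phi$ has modulus at most $1$, so $\Phi\asymp n^\theta\asymp\Psi$. By Lemma \ref{l:key}, \eqref{e:gautschi} and \eqref{e:L},
\[R=\frac{a(1)\kappa\,n^\theta}{\Gamma(1+\theta)}+O(\log r)=\Phi+O(\log\log n).\]
This again gives \eqref{e:goal}.

Thus both assertions hold when $n$ exceeds an absolute constant. For the remaining $n$, note that $R$ and $\Psi$ lie between $1/n$ and $n$.
\end{proof}

\section{Symplectic and odd dimensional orthogonal cases}\label{s:C}

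Let $G=\Sp_{2n}(q)$ or $\SO_{2n+1}(q)$, and let $r\nmid q$. Here $W=C_2\wr S_n$ is the group of signed permutations. A positive $k$-cycle of $w$ contributes a factor $q^k-1$ to $|T_w|$, and a negative one contributes $q^k+1$ (see \cite[Section 5]{BGPW}). Put
\[u^\pm(k)=\frac12\left(\frac1{(q^k-1)_r}\pm\frac1{(q^k+1)_r}\right).\]
Given the image of $w$ in $S_n$, the signs of its cycles are independent and uniformly distributed. So \eqref{e:tori} becomes $p_r(G)=A_n(u^+)$.

\begin{lemma}\label{l:Sp}
The sequence $u^+$ satisfies the hypotheses of Lemma \ref{l:uniform}, with $\alpha$ and $\kappa$ as in Table \ref{tab:main}. Hence part \emph{(i)} of Theorem \ref{t:main} holds for $\Sp_{2n}(q)$ and $\SO_{2n+1}(q)$.
\end{lemma}
\begin{proof}
An odd prime $r$ divides at most one of $q^k\pm1$, so
\[u^+(k)=\frac12+\frac1{2(q^{2k}-1)_r}.\]
The parameters $\gamma_j$ are therefore half of those in \eqref{e:gamma}, with $q^2$ in place of $\eps q$. The calculation in Lemma \ref{l:GL} gives line 3 of the table and the required hypotheses.

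If $r=2$, then one of $q^k\pm1$ has $2$-part $2$. By \eqref{e:lte} the other has $2$-part $k_2/(2\lambda)$, where $\lambda=1/(q^2-1)_2\le1/8$. Thus $u^+(k)=1/4+\lambda/k_2$. The nonzero parameters are $\gamma_1=3/4-\lambda$ and $\gamma_{2^i}=\lambda2^{-i}$ for $i\ge1$. They give $\alpha=3/4-2\lambda/3$, $\kappa=2^{4\lambda/9}$ and $L=2\lambda\log2<1$.
\end{proof}

\section{Even dimensional orthogonal cases}\label{s:D}

Let $G=\SO_{2n}^\eps(q)$ and $r\nmid q$. The average in \eqref{e:tori} now runs over those signed permutations for which the product of the signs of the cycles is $\eps$, and the torus orders are as before (see \cite[Section 6]{BGPW}). Hence
\[p_r(G)=A_n(u^+)+\eps A_n(u^-).\]

\begin{lemma}\label{l:SO}
We have $A_n(u^-)=O(1/n)$. Hence part \emph{(i)} of Theorem \ref{t:main} holds for $\SO_{2n}^\eps(q)$.
\end{lemma}
\begin{proof}
We find a root of unity $\omega$ and a sequence $u$ satisfying the hypotheses of Lemma \ref{l:uniform} such that
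\begin{equation}\label{e:minus}
u^-(k)=\omega^k(u(k)-1)\qquad\text{for all }k.
\end{equation}
This suffices. Indeed, by \eqref{e:rec} the generating function of $A_n(u^-)$ is then $H(\omega x)$, where $H$ is the series \eqref{e:H} for $u$. So $|A_n(u^-)|=|H_n|\ll1/n$.

Let $r$ be odd, and let $m$ be the order of $q^2$ modulo $r$. Then $q^m\equiv\delta\pmod r$ with $\delta=\pm1$. Take $u=u^+$ and $\omega^m=\delta$. If $m\nmid k$, both sides of \eqref{e:minus} vanish. If $k=mi$, then $r\mid q^k-\delta^i$, and both sides equal $\frac12\delta^i(1/(q^{2k}-1)_r-1)$.

If $r=2$, choose $\omega=\pm1$ with $q\equiv\omega\pmod4$. The $2$-parts found in Lemma \ref{l:Sp} give $u^-(k)=\omega^k(\lambda/k_2-1/4)$. So we take $u(k)=3/4+\lambda/k_2$. This has $\gamma_1=1/4-\lambda>0$ and $\gamma_{2^i}=\lambda2^{-i}$ for $i\geq1$, and again $L<1$.
\end{proof}

This completes the proof of Theorem \ref{t:main}.

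\section{Defining characteristic case}\label{s:p}

In this section $r\mid q$, so the $r$-regular elements are the semisimple ones. A semisimple element is \emph{regular} if its connected centralizer is a torus. For an element of $\Tbar$, this means that no root takes the value $1$ on it. We use the variance of the torus orders to turn a count of regular classes into a lower bound for a proportion of elements. Put
\[\varphi_q(t)=t+\sqrt{\frac{t(1-t)}{q^2-1}}.\]

\begin{lemma}\label{l:variance}
Let $\Gbar$ be simple of rank $n$, and let $N$ be the number of $F$-stable $W$-orbits of regular elements of $\Tbar$. If $0<t\le1/2$ and $N/q^n\ge\varphi_q(t)$, then $p_r(G)\ge t$.
\end{lemma}
\begin{proof}
Choose $w\in W$ uniformly. Let $\pi_w$ be the proportion of regular elements in $T_w$, and put $Y_w=|T_w|/q^n$. The unipotent part of an element lies in the connected centralizer of its semisimple part. So an element with regular semisimple part is semisimple, and Lemma \ref{l:tori} gives $p_r(G)\ge\pi:=\mathbb E\pi_w$.

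With a suitable labelling, $T_w$ is conjugate in $\Gbar$ to $\{s\in\Tbar:F(s)=s^w\}$. Each $F$-stable $W$-orbit accounts for exactly $|W|$ pairs $(s,w)$ with $F(s)=s^w$. Hence $\mathbb E(\pi_wY_w)=N/q^n$.

Let $V$ be the reflection representation of $W$. The torus orders are the numbers $\det(q-w\phi)$, where $\phi$ is an automorphism of $V$ of finite order normalizing $W$ \cite[Section 3.3]{Ca}. We have
\[q^{-n}\det(q-w\phi)=\sum_{i=0}^n(-q)^{-i}\operatorname{tr}(w\phi\mid\Lambda^iV).\]
By a theorem of Steinberg \cite[Theorem 5.1.4]{GeP}, the $W$-modules $\Lambda^iV$ are absolutely irreducible and pairwise nonisomorphic. The mean of the product of the $i$th and $j$th traces is the trace of $\phi$ on $\operatorname{Hom}_W(\Lambda^iV,\Lambda^jV)$, which is therefore $\delta_{ij}$. So $\mathbb EY_w=1$ and $\operatorname{Var}Y_w=\sum_{i=1}^nq^{-2i}<1/(q^2-1)$.

Since $0\le\pi_w\le1$, we have $\operatorname{Var}\pi_w\le\pi(1-\pi)$. The Cauchy--Schwarz inequality gives
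\[N/q^n=\pi+\operatorname{Cov}(\pi_w,Y_w)\le\varphi_q(\pi).\]
As $\varphi_q$ is strictly increasing on $[0,1/2]$, it follows that $\pi\ge t$.
\end{proof}

Fulman and Guralnick \cite{FG} count the regular semisimple classes of symplectic and special orthogonal groups by generating functions. We need closely related counts, including those for spin groups, so we give the calculation. Put
\[M_n=\frac{q-1}{q+1}\big(q^n-(-1)^n\big),\qquad E_n=(q-1)\lfloor n/2\rfloor-1.\]

\begin{lemma}\label{l:count}
If $q$ is even, then $N=M_n$ for $\Sp_{2n}(q)$, and $N=(q-1)(q^{n-1}-\eps(-1)^n)$ for $\Omega_{2n}^\eps(q)$. If $q$ is odd, then
\[N\ge\begin{cases}
q^{n+1}(q-1)/(q+1)^2-n&\text{for $\Sp_{2n}(q)$;}\\
M_n-E_n&\text{for $\SO_{2n+1}(q)$, $\Spin_{2n+1}(q)$;}\\
(q-1)(q^{n-1}-2)-E_n&\text{for $\SO^\eps_{2n}(q)$, $\Spin^\eps_{2n}(q)$.}
\end{cases}\]
\end{lemma}
\begin{proof}
For $\Sp$ and $\SO$, let $t_1,\dots,t_n$ be the usual coordinates on $\Tbar$. The map $F$ is the $q$th power map, followed by one sign change $t_n\mapsto t_n^{-1}$ in minus type. The orbits of $C_2\wr S_n$ correspond to the monic polynomials
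\[P(y)=\prod_{i=1}^n(y-t_i-t_i^{-1}),\]
and the $F$-stable orbits correspond to $P\in\F_q[y]$. Regularity means that $P$ is squarefree, with the further condition $P(2)\ne0$ in type $B_n$ and $P(2)P(-2)\ne0$ in type $C_n$.

Define a completely multiplicative function $\psi$ on monic polynomials as follows. For an irreducible polynomial with root $y_0$, its value is one less than the number of $t\in\F_q(y_0)^\times$ with $t+t^{-1}=y_0$. For odd $q$, taking norms of $y_0^2-4$ gives $\psi(P)=\chi(P(2)P(-2))$, where $\chi$ is the quadratic character of $\F_q$.

For $\SO^\eps_{2n}$, each squarefree $P$ gives $1+\eps\psi(P)$ stable $W$-orbits. Indeed, if $\psi(P)=0$ then some $t_i=t_i^{-1}$, and there is a single $W$-orbit. Otherwise there are two. The $q$th power map then acts on the $t_i^{\pm1}$ as a signed permutation whose cycle signs have product $\psi(P)$. So both orbits are stable if $\psi(P)=\eps$, and neither is stable otherwise.

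For the spin groups with $q$ odd, adjoin a coordinate $v$ with $v^2=\prod t_i$. The sign change $t_i\mapsto t_i^{-1}$ sends $v$ to $v/t_i$. It fixes $z_+$ and negates $z_-$, where
\[z_\pm=v^{-1}\prod_i(t_i\pm1),\qquad z_\pm^2=(-1)^nP(\mp2).\]
If $z_+=0$ then a sign change interchanges the two choices of $v$, and if $z_-=0$ then a sign change fixes the point. So the $W$-orbits correspond to the pairs $(P,z_+)$ in type $B_n$ and to the triples $(P,z_+,z_-)$ in type $D_n$. Stability means that $P\in\F_q[y]$, that $z_+^q=z_+$ and, in type $D_n$, that $z_-^q=\eps z_-$. Thus there are $1+\chi((-1)^nP(-2))$ choices for $z_+$ and $1+\eps\chi((-1)^nP(2))$ choices for $z_-$.

It remains to sum over squarefree $P$. Let $\xi$ be completely multiplicative, zero on exactly $e$ monic linear polynomials, and $\pm1$ on all other monic irreducibles. Put $Z(x)=\sum_P\xi(P)x^{\deg P}$, summed over all monic $P$. Comparison of Euler products gives
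\[\sum_{P\text{ squarefree}}\xi(P)x^{\deg P}=\frac{Z(x)(1-qx^2)}{(1-x^2)^e}.\]
We need the coefficient of $x^n$, for $n\ge2$, in three cases.

If $\xi$ takes only the values $0$ and $1$, then $Z=(1-x)^e/(1-qx)$. The coefficient is $q^n-q^{n-1}$ for $e=0$ and $M_n$ for $e=1$. For $e=2$ it is
\[\frac{q^{n+1}(q-1)}{(q+1)^2}+(-1)^n\left(\frac{3q+1}{(q+1)^2}-\frac{q-1}{q+1}\,n\right).\]

If $\xi(P)=\chi(P(\pm2))$, then $e=1$, and $Z=1$ because $P(\pm2)$ is equidistributed in each positive degree. The coefficient has modulus at most $q-1$. Excluding the multiples of another linear polynomial divides the series by $1\pm x$, and the coefficient then has modulus $E_n$.

If $\xi=\psi$, then $e=(2,q-1)$. Counting $t\in\F_{q^k}^\times$ according to the value of $t+t^{-1}$ shows that the coefficient of $x^k/k$ in $\log Z$ is $(q^k-1)-q^k=-1$. So $Z=1-x$. The coefficient is $(-1)^{n+1}(q-1)$ for even $q$, and has modulus $E_n$ for odd $q$.

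Substituting these values into the orbit counts proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:defining}]
By \cite[Theorem 1.4]{BGPW} we may assume that $r\mid q$. The centres have order prime to $r$, so passing to a central quotient does not change $p_r$. In particular, for odd $q$ we may replace $\Omega$ by $\Spin$.

In each row of Table \ref{tab:p} we have $h_{X,r}(n)\le t$. For odd $r$, this follows from $f_r(4)+g_r(4)=5/16$ and
\[f_r(2)=\tfrac38,\qquad f_r(3)=\tfrac5{16},\qquad f_r(4)=\tfrac{35}{128},\qquad f_r(7)=\tfrac{429}{2048}<0.21.\]
For $r=2$, it follows from $f_2(2)=5/32$, $f_2(3)=15/128$ and
\[2f_2(4)+2g_2(4)=\tfrac{17}{64},\qquad2f_2(4)<\tfrac15,\qquad2f_2(6)+2g_2(6)<\tfrac15.\]

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cccccc}\hline
Group&$q$&$n$&$N/q^n\ge$&$t$&$\varphi_q(t)\le$\\ \hline
$\Sp_{2n}$&odd, $\ge5$&$\ge2$&$0.475$&$3/8$&$0.474$\\
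$\Sp_{2n}$&$3$&$\ge7$&$0.371$&$0.21$&$0.355$\\
$\Sp_{2n}$&even, $\ge4$&$\ge2$&$9/16$&$5/32$&$0.250$\\
$\Sp_{2n}$&$2$&$\ge3$&$5/16$&$15/128$&$0.303$\\
$\SO_7$, $\Spin_7$&odd&$3$&$13/27$&$5/16$&$0.477$\\
$\SO_{2n+1}$, $\Spin_{2n+1}$&odd&$\ge4$&$0.450$&$35/128$&$0.432$\\
$\SO^\eps_{2n}$, $\Spin^\eps_{2n}$&odd&$\ge4$&$46/81$&$5/16$&$0.477$\\
$\Omega_8^-$&even&$4$&$9/16$&$17/64$&$0.521$\\
other $\Omega_{2n}^\eps$&even&$\ge4$&$7/16$&$1/5$&$0.431$\\ \hline
\end{tabular}
\medskip
\caption{The application of Lemma \ref{l:variance}.}\label{tab:p}
\end{table}

The fourth column comes from Lemma \ref{l:count}. For odd $q$, that lemma bounds $N/q^n$ below in types $C_n$, $B_n$ and $D_n$ respectively by
\[\frac{q(q-1)}{(q+1)^2}-\frac n{q^n},\qquad\frac{q-1}{q+1}-\frac{(q-1)n}{2q^n},\qquad1-\frac1q-\frac{(q-1)(n+4)}{2q^n}.\]
These increase with $q$ and $n$ in the stated ranges. For $B_3$ we use $M_3-E_3=q^3-2q^2+q+1$ instead, and for even $q$ we use the exact values. Lemma \ref{l:variance} now gives $p_r(G)\ge t$ in every row.

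There remain $\Sp_4(2)$, and $\Sp_{2n}(3)$ for $2\le n\le6$. In $\Sp_4(2)\cong S_6$ the proportion of elements of odd order is $225/720>f_2(2)$.

Let $q=3$. For $k=1,\dots,6$, the numbers $I_k$ of monic irreducible polynomials of degree $k$ other than $y\pm2$ are $1,3,8,18,48,116$. A product of distinct such polynomials, of degrees $k_i$ with sum $n$, labels a semisimple class of $\Sp_{2n}(3)$ with centralizer of order at most $\prod_i(3^{k_i}+1)$. Put $s_k=I_k/(3^k+1)$. Counting only products of one or two factors gives
\[p_3(\Sp_{2n}(3))\ge s_n+\sum_{1\le k<n/2}s_ks_{n-k}.\]
For $n=3,4,5,6$ the right side exceeds $0.36$, $0.29$, $0.33$, $0.27$ respectively, while $f_3(n)$ is less than $0.32$, $0.28$, $0.25$, $0.23$.

Finally, the $3$-regular classes of $\PSp_4(3)$ have sizes $1$, $45$, $270$, $540$, $3240$ and $5184$ \cite{Atlas}. Hence $p_3(\Sp_4(3))=p_3(\PSp_4(3))=9280/25920=29/81$.
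\end{proof}

\section{Answers to some open questions}\label{s:open}

\begin{proof}[Proof of Theorem \ref{t:order}]
In the critical case, combine Lemma \ref{l:critical} with \eqref{e:related}. Otherwise $\alpha\le3/4$, so $\kappa/\Gamma(1-\alpha)\asymp1$, and all the factors in \eqref{e:related} are bounded. Theorem \ref{t:main}(i) then gives the result when $n$ exceeds an absolute constant. For smaller $n$, both $n^{-\alpha}$ and $p_r(G)$ are bounded away from zero, the latter by \cite[Theorem 1.4]{BGPW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
In the critical case $(n,q-\eps)_r=\min(n_r,1/\lambda)$ and $\theta\le\min(\lambda,1/4)$. Since $(n^\theta-1)/\theta$ increases with $\theta$, Theorem \ref{t:order} gives
\[p_r(G)\ll\frac1n\left(1+\frac{n^\theta-1}\theta\right)\ll n^{-3/4},\]
which is stronger than required. In the other cases we minimize $\alpha$.

Let $r$ be odd. Then $\lambda\le1/r$, while $m\le r-1$ in line 1 of Table \ref{tab:main} and $2m\le r-1$ in line 3. So
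\[\alpha\ge\frac1{r-1}\left(1-\frac1{r+1}\right)=\frac r{r^2-1}.\]
Equality holds if $\eps q$ (in line 1) or $q$ (in line 3) is a primitive root modulo $r^2$. In lines 2 and 4 we have $\lambda\le1/8$, so $\alpha\ge17/24$ and $\alpha\ge2/3$ respectively. Equality holds for $\eps q\equiv3\pmod8$ and $q\equiv\pm3\pmod8$ respectively. None of these equality cases is critical, and each contains infinitely many primes $q$ by Dirichlet's theorem.
\end{proof}

For a family $X$ of simple classical groups, Babai, P\'alfy and Saxl \cite[Section 8]{BPS} define
\[\alpha(r,X,q)=\limsup_{d\to\infty}\frac{-\log p_r(X_d(q))}{\log d},\qquad\alpha(r,X)=\inf_q\alpha(r,X,q),\]
where we take $q$ prime to $r$. It was known that $1/r\le\alpha(r,\PSL)\le1/(r-1)$ and $\alpha(2,X)\ge1/2$; see \cite[Section 7]{BGPW}. Theorem \ref{t:order} and the minimization above give the exact values.

\begin{corollary}
For $r\nmid q$, the upper limit defining $\alpha(r,X,q)$ is a limit, equal to the number $\alpha$ in Table \ref{tab:main}. Moreover $\alpha(2,\PSL)=\alpha(2,\PSU)=17/24$, and $\alpha(r,X)=r/(r^2-1)$ in all other cases.
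\end{corollary}

We can also say exactly for which fields the lower bounds of \cite{BGPW} have the right order of magnitude.

\begin{corollary}
Consider a sequence of pairs $(G,r)$ as in Theorem \ref{t:order}, with $n\to\infty$.

\emph{(a)} If $G=\PSL_n^\eps(q)$, then $n\,p_r(G)$ is bounded if and only if $n_r\log n/(q-\eps)_r$ is bounded.

\emph{(b)} If $G$ is symplectic or orthogonal, then $p_r(G)/h_{X,r}(n)$ is bounded if and only if $\log n/(q^2-1)_r$ is bounded.
\end{corollary}
\begin{proof}
(a) Outside the critical case $n\,p_r(G)\gg n^{1/4}$ and $(q-\eps)_r\le2$, so both quantities tend to infinity. In the critical case, Theorem \ref{t:order} shows that $n\,p_r(G)$ is bounded if and only if $\min(n_r,1/\lambda)(n^\theta-1)$ is bounded. This expression is $\gg\min(\lambda n_r,1)\log n$, so its boundedness implies that of $\lambda n_r\log n$. Conversely, if $\lambda n_r\log n$ is bounded, then $n^\theta-1$ is at most a constant multiple of $\lambda\log n$, and the expression is bounded.

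(b) We have $h_{X,r}(n)\asymp n^{\vartheta-1}$. If $r\nmid q^2-1$, then $r$ is odd and $\alpha\le1/4$, so both quantities tend to infinity. Otherwise $\lambda=1/(q^2-1)_r$, and Theorem \ref{t:order} gives $p_r(G)/h_{X,r}(n)\asymp n^{c\lambda}$ with $3/8\le c\le2/3$. This is bounded if and only if $\lambda\log n$ is bounded.
\end{proof}

\end{document}
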